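\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Quantitative cube slicing by periodization]{Quantitative cube slicing in $\mathbb{R}^n$ by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Melbourne and Roberto's quantitative form of Ball's cube slicing theorem, with one of the constants halved. It rests on the Poisson summation formula and three pointwise bounds on $\sin v/v$. Neither Ball's theorem nor his integral inequality is used.
\end{abstract}

\maketitle

\section{Introduction}

In 1986, Ball \cite{ball} settled a conjecture of Hensley \cite{hensley} by showing that no hyperplane cuts the cube $C_n \coloneqq [-\frac12,\frac12]^n$ in a set of volume larger than $\sqrt2$. To state his result, given $a\in\mathbb{R}^n$ of Euclidean norm one and $t\in\mathbb{R}$, we write $\sigma(a,t)$ for the $(n-1)$-dimensional volume of $\{x\in C_n : \langle x,a\rangle=t\}$.

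\begin{thm}[Ball \cite{ball}]\label{th:ball}
One always has $\sigma(a,t)\le\sqrt2$. Equality forces $t=0$ and $|a_i|=|a_j|=1/\sqrt2$ for some $i\neq j$.
\end{thm}

Ball's proof combines Fourier inversion and H\"older's inequality with the delicate estimate
\begin{equation}\label{eq:integral}
\int_{-\infty}^\infty\left|\frac{\sin(\pi u)}{\pi u}\right|^s du\le\sqrt{\frac2s},\qquad s\ge2,
\end{equation}
other proofs of which are given in \cite{NP,MR2}. Very recently, Tang and Tkocz \cite{TT1,TT2} found a short proof of Theorem \ref{th:ball} that avoids \eqref{eq:integral}. They bound $\sigma(a,0)$ by $6\int_{C_n}|\langle x,a\rangle|\,dx$ and then use Schur-convexity.

This note is about the following quantitative version of Theorem \ref{th:ball}. It is the main theorem of Melbourne and Roberto \cite{MR}, where it appears with $50$ in place of $25$.

\begin{thm}\label{th:main}
Let $0<\varepsilon<\frac1{75}$, and suppose that a unit vector $a\in\mathbb{R}^n$ and a real number $t$ satisfy $\sigma(a,t)\ge(1-\varepsilon)\sqrt2$. Then, for two distinct indices $j_o$ and $j_1$,
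\[
\frac{1-37.5\,\varepsilon}{\sqrt2}\le|a_{j_o}|,|a_{j_1}|\le\frac{1+2\varepsilon}{\sqrt2}
\qquad\text{and}\qquad
\sum_{j\ne j_o,j_1}a_j^2\le25\,\varepsilon .
\]
In particular, every other coordinate satisfies $|a_j|\le\sqrt{25\,\varepsilon}$.
\end{thm}

Letting $\varepsilon\to0$ gives back Theorem \ref{th:ball}, because $\sigma(a,t)=\max(\sqrt2-2|t|,0)$ for the vectors $a$ that remain. As in \cite{MR}, one also obtains a stability result for the min-entropy power inequality of Bobkov and Chistyakov \cite{BC}, see Corollary \ref{cor:epi} below.

The argument of \cite{MR} quantifies \eqref{eq:integral} by means of Ball's series expansion and his term-by-term comparison of its coefficients. Independently, Chasapis, Nayar and Tkocz \cite{CNT} showed that $\sigma(a,0)\le\sqrt2-c\,|a-(e_1+e_2)/\sqrt2|$ when $a_1\ge\dots\ge a_n\ge0$, and the value $c=6\cdot10^{-5}$ was obtained in \cite{ENT}. This is of optimal order as $\varepsilon\to0$, which Theorem \ref{th:main} is not, but it is vacuous for $\varepsilon\ge10^{-4}$. Both approaches build on Ball's analysis of \eqref{eq:integral}. Stability estimates by the method of Tang and Tkocz are announced in \cite{TT1}. We comment on these routes in Remark \ref{rem:routes}.

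Our idea is to bound the function $\sigma(a,\cdot)$ by its periodization, with period $2\max_j|a_j|$. This costs nothing at the extremizer. The Fourier integral becomes a series whose even terms vanish and whose odd terms sit where $|\sin v|=1$, so that the crude bound $|\sin v/v|\le1/v$ is exact there. No oscillating integral is left to estimate, and the constant $\sqrt2$ comes from $\sum_{k\text{ odd}}k^{-2}=\pi^2/8$.

Several ingredients are classical. The projection bound \eqref{eq:proj} is taken from \cite{ball}. So is the device of bounding $\sin v/v$ by $e^{-v^2/6}$ near the origin and by $1/v$ far from it, and our first case is a discrete form of Ball's treatment of large $s$ in \eqref{eq:integral}. Poisson summation is a known tool for evaluating sums and integrals of products of $\sin v/v$, see \cite{BBB,AG}. We are not aware of an earlier use of it to prove Ball's bound or its stability.

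Section \ref{sec:slicing} contains the proof of Theorem \ref{th:main}, and Section \ref{sec:epi} the application to min-entropy.

\section{Quantitative slicing: Proof of Theorem \ref{th:main}}\label{sec:slicing}

Permuting the coordinates of $a$, changing their signs and deleting those that vanish leaves $\sigma$ unchanged, so we assume $a_1\ge\dots\ge a_n>0$. Then $n\ge2$, since otherwise $\sigma\le1$. Let $U_1,\dots,U_n$ be independent and uniform on $[-\frac12,\frac12]$. Projecting the section along the first axis gives
\begin{equation}\label{eq:proj}
\sigma(a,t)=\frac1{a_1}\,\mathbb{P}\Big(|a_2U_2+\dots+a_nU_n-t|\le\frac{a_1}2\Big)\le\frac1{a_1}.
\end{equation}
Hence $\sqrt2\,a_1\le(1-\varepsilon)^{-1}\le1+2\varepsilon$ and $\Delta\coloneqq2a_1^2-1\le2.1\,\varepsilon$. It is enough to prove that
\begin{equation}\label{eq:goal}
r\coloneqq\sum_{j\ge3}a_j^2\le25\,\varepsilon ,
\end{equation}
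for then $2a_2^2=1-\Delta-2r\ge1-52.1\,\varepsilon\ge(1-37.5\,\varepsilon)^2$, as $\varepsilon<\frac1{75}$.

By \eqref{eq:proj}, $\sigma(a,\cdot)$ is the density of $\sum a_jU_j$, and it is continuous and compactly supported. Its Fourier transform $\prod_j\frac{\sin(\pi a_ju)}{\pi a_ju}$ is $O(u^{-2})$, so the Poisson summation formula applies. Writing $\varphi(v)\coloneqq|\sin v|/v$, with $\varphi(0)=1$, we get for every $L>0$
\begin{equation}\label{eq:poisson}
\sigma(a,t)\le\sum_{k\in\mathbb{Z}}\sigma(a,t+kL)\le\frac1L\bigg(1+2\sum_{k\ge1}\prod_{j=1}^n\varphi\Big(\frac{\pi ka_j}{L}\Big)\bigg).
\end{equation}
For $L=2a_1$, the first factor of the product is $\varphi(w_k)$ with $w_k\coloneqq k\pi/2$. It equals $0$ for even $k$ and $1/w_k$ for odd $k$. Thus
\begin{equation}\label{eq:odd}
\sigma(a,t)\le\frac1{a_1}\bigg(\frac12+\sum_{k\ge1\text{ odd}}\frac1{w_k}\prod_{j=2}^n\varphi\Big(w_k\frac{a_j}{a_1}\Big)\bigg).
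\end{equation}
We put
\[
p\coloneqq w_1^{-2}=\frac4{\pi^2}=0.40528\ldots,\qquad
q\coloneqq\sum_{k\ge3\text{ odd}}w_k^{-2}=\frac12-p=0.09471\ldots
\]
The products are estimated by the next lemma, whose short proof closes the argument.

\begin{lem}\label{lem:sinc}
Given finitely many $b_j\in[0,1]$, set $\rho=\sum b_j$ and $B=\sum b_j(1-b_j)$. Then, for $w>0$, the product $\prod_j\varphi(w\sqrt{b_j})$ is at most
\[
\mathrm{(i)}\ \ e^{-\rho w^2/6}\ \text{ if } w\le\pi,\qquad
\mathrm{(ii)}\ \ w^{-\rho}e^{B/20}\ \text{ if } w\le\tfrac\pi2,\qquad
\mathrm{(iii)}\ \ w^{-\rho}e^{-3B/5}\ \text{ if } w\ge4 .
\]
\end{lem}

\medskip
\noindent\textit{Case 1: $a_1\le\frac12$.}
Take $L=\frac32$ in \eqref{eq:poisson}, and apply the lemma with $w=\pi k/3$ and $b_j=4a_j^2$, so that $\rho=4$. Using (i) for $k\le3$ and (iii) for $k\ge4$,
\[
\sigma(a,t)\le\frac23+\frac43\bigg(\sum_{k=1}^3e^{-2\pi^2k^2/27}+\sum_{k\ge4}\Big(\frac3{\pi k}\Big)^4\bigg)
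<\frac23+\frac43(0.537+0.007)=1.392 .
\]
Since $(1-\varepsilon)\sqrt2>1.395$, this case does not occur.

\medskip
\noindent\textit{Case 2: $a_1>\frac1{\sqrt2}$.}
Put $m=1-a_1^2<\frac12$. In \eqref{eq:odd}, apply the lemma with $w=w_k\sqrt m/a_1$ and $b_j=a_j^2/m$, $j\ge2$. Here $\rho=1$ and $1\ge B\ge1-b_2=r/m\ge2r$. Since $0<\Delta<0.028$, we have $w\le\pi/2$ for $k=1$ and $w\ge4$ for $k\ge3$. So (ii) and (iii) give
\[
\sigma(a,t)\le\frac1{2a_1}+\frac{pe^{B/20}+qe^{-3B/5}}{\sqrt m}.
\]
The last numerator is convex in $B$. It equals $\frac12$ at $B=0$ and $0.4780\ldots<\frac12-\frac1{46}$ at $B=1$, so it is at most $\frac12-\frac B{46}\le\frac12-\frac r{23}$. Moreover
\[
\frac1{2a_1}+\frac1{2\sqrt m}\le\sqrt{\frac1{2a_1^2}+\frac1{2m}}=\sqrt{\frac2{1-\Delta^2}}\le\sqrt2\,(1+\Delta^2)\le\sqrt2\,(1+0.06\,\varepsilon).
\]
As $1/\sqrt m\ge\sqrt2$, we obtain $1-\varepsilon\le1+0.06\,\varepsilon-\frac r{23}$, and \eqref{eq:goal} follows.

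\medskip
\noindent\textit{Case 3: $\frac12<a_1\le\frac1{\sqrt2}$.}
Put $s=a_1^{-2}\in[2,4)$ and $d=s-2$. In \eqref{eq:odd}, apply the lemma with $w=w_k$ and $b_j=a_j^2/a_1^2$, $j\ge2$. Now $\rho=1+d$ and $1-b_2\le B\le1+d$. With
\[
z\coloneqq\tfrac54d+\tfrac35B ,
\]
we have $r=a_1^2(1+d-b_2)\le\frac12(d+B)\le\frac56z$, so it suffices to show that $z\le30\,\varepsilon$.

Dividing \eqref{eq:odd} by $\sqrt2$ gives $1-\varepsilon\le A+T$, where $A$ gathers the constant term and the term $k=1$, and $T$ the terms $k\ge3$. Since $\sqrt{s/2}\le e^{d/4}$ and $w_3\ge e^{3/2}$, (iii) yields
\begin{equation}\label{eq:T}
T\le\sqrt{s/2}\;e^{-3B/5}\sum_{k\ge3\text{ odd}}w_k^{-2-d}\le qe^{-z}.
\end{equation}
We claim that
\begin{equation}\label{eq:A}
A\le\min\Big(0.97,\ 1-q+\frac z{28}\Big).
\end{equation}
Both bounds come from a function of the form $G(s)=\sqrt{s/2}\,(\frac12+Ce^{-cs})$, for which
\[
G'(s)=\frac{\frac14-Ch(cs)}{\sqrt{2s}},\qquad h(y)\coloneqq\big(y-\tfrac12\big)e^{-y}.
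\]
The function $h$ increases up to $h(\frac32)=e^{-3/2}<\frac14$ and decreases afterwards.

First take $c=\pi^2/24$ and $C=\frac2\pi e^c<1$. Then $G$ is increasing, and (i) gives $A\le G(s)\le G(4)=0.9692\ldots$

Next take $c=\log\frac\pi2=0.4515\ldots$ and $C=1$. Then (ii) gives
\[
A\le G(s)+p\sqrt{s/2}\;e^{-cd}\big(e^{B/20}-1\big).
\]
On $[2,4]$ we have $h(cs)\ge\min(h(0.9),h(2))>0.162$, hence $G'\le0.044$. As $G(2)=1-q$, this shows that $G(s)\le1-q+0.044\,d$. Since $B\le1+d$, the second term is at most
\[
pe^{-d/5}\,\frac B{20}\,e^{B/20}\le\frac{pe^{1/20}}{20}\,B\le0.0214\,B .
\]
Finally $0.044\,d+0.0214\,B\le z/28$, which proves \eqref{eq:A}.

Because $0.97+qe^{-1.8}<0.986<1-\varepsilon$, the bounds \eqref{eq:T} and \eqref{eq:A} force $z<1.8$. They also give
\[
\varepsilon\ge f(z)\coloneqq q(1-e^{-z})-\frac z{28}.
\]
The function $f$ is concave, with $f(0)=0$, $f(0.5)=0.0194\ldots>\frac1{60}$ and $f(1.8)=0.0147\ldots>\frac1{75}$. Therefore $z$ cannot lie in $[0.5,1.8]$, and on $[0,0.5]$ we have $f(z)\ge z/30$. Thus $z\le30\,\varepsilon$, and Theorem \ref{th:main} is proved, up to the lemma.

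\begin{proof}[Proof of Lemma \ref{lem:sinc}]
The three bounds are multiplicative, so we may consider a single $b\in[0,1]$. Euler's product for the sine gives, for $0\le v<\pi$,
\[
-\log\varphi(v)=\sum_{l\ge1}c_lv^{2l},\qquad\text{with } c_1=\tfrac16 \text{ and all } c_l>0 .
\]
This proves (i).

For (ii), Bernoulli's inequality $b^l\ge b-(l-1)b(1-b)$ yields
\[
\log\varphi(w\sqrt b)\le b\log\varphi(w)+b(1-b)\sum_{l\ge1}(l-1)c_lw^{2l}.
\]
We have $\varphi(w)\le1/w$. The last sum increases with $w$ and equals $\frac12(1-w\cot w)+\log\varphi(w)$, which is $\frac12-\log\frac\pi2<\frac1{20}$ at $w=\frac\pi2$.

For (iii), put $v=w\sqrt b$. If $v\le\pi$, use $\varphi(v)\le e^{-bw^2/6}$ and $w^2/6\ge\log w+\frac35$, which holds for $w\ge4$. If $v>\pi$, use $\varphi(v)\le1/v$ and $b\log b\ge b-1$ to get
\[
-\log\varphi(v)-b\log w\ge(1-b)\log v+\tfrac12b\log b\ge(1-b)\big(\log\pi-\tfrac12\big)\ge\tfrac35\,b(1-b).\qedhere
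\]
\end{proof}

\begin{remark}\label{rem:routes}
The two known upper bounds on $\sigma$ mentioned in the introduction do not by themselves give the theorem with the constants of \cite{MR}.

Let $a$ have one coordinate $1/\sqrt2$ and $N$ coordinates $1/\sqrt{2N}$. As $N\to\infty$, Ball's H\"older bound tends to $(12/\pi)^{1/4}>\frac{74}{75}\sqrt2$, so it does not rule out this vector when $\varepsilon$ is close to $\frac1{75}$. The argument in the September 2021 arXiv version of \cite{MR}, which relies on that bound, therefore needs a supplement in this range.

For $a=(1,1,1)/\sqrt3$, the bound of \cite{TT1,TT2} equals $13\sqrt3/16>1.407$, whereas the conclusion $r\le50\,\varepsilon$ requires $\sigma\le\frac{149}{150}\sqrt2<1.405$.
\end{remark}

\section{Min-entropy power inequality}\label{sec:epi}

For a real random variable $X$, let $M(X)$ be the essential supremum of its density, with $M(X)=\infty$ if there is no density, and let $N_\infty(X)=M(X)^{-2}$. Bobkov and Chistyakov \cite{BC} proved that $N_\infty(\sum X_i)\ge\frac12\sum N_\infty(X_i)$ for independent summands. Theorem \ref{th:main} gives the stability statement of \cite{MR}, again with $25$ in place of $50$. The deduction is theirs. See \cite{BRT} for results in higher dimension.

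\begin{cor}\label{cor:epi}
Let $0<\varepsilon<\frac1{75}$, and let $X_1,\dots,X_n$ be independent with $S\coloneqq\sum N_\infty(X_i)>0$. If $(1-\varepsilon)^2N_\infty(\sum X_i)\le S/2$, then for two distinct indices $i_o$ and $i_1$,
\[
(1-37.5\,\varepsilon)^2\,\frac S2\le N_\infty(X_{i_o}),N_\infty(X_{i_1})\le(1+2\varepsilon)^2\,\frac S2,
\qquad\sum_{i\ne i_o,i_1}N_\infty(X_i)\le25\,\varepsilon S .
\]
\end{cor}

\begin{proof}
Removing an independent summand cannot decrease $M$, so we may discard the $X_i$ with $M(X_i)=\infty$. Rogozin's theorem \cite{rogozin} states that, for independent variables with bounded densities, $M(\sum X_i)\le M(\sum Z_i)$, where the $Z_i$ are independent and uniform on intervals of length $1/M(X_i)$. With $a_i=\sqrt{N_\infty(X_i)/S}$, this reads $\sqrt S\,M(\sum X_i)\le\max_t\sigma(a,t)$. The hypothesis then gives $\max_t\sigma(a,t)\ge(1-\varepsilon)\sqrt2$, and Theorem \ref{th:main} applies.
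\end{proof}

\end{document}
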